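\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\def\f{\mathcal{F}}
\def\h{\mathcal{H}}
\def\dk{\mathcal{D}_k}
\def\A{\mathcal{A}}
\def\PP{\mathcal{P}}
\def\BB{\mathcal{B}}
\def\z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\mcg{\Gamma(S)}
\def\gd{\mathrm{gd}}
\def\cd{\mathrm{cd}}
\def\vcd{\mathrm{vcd}}
\def\St{\mathrm{St}}
\def\Hom{\mathrm{Hom}}
\def\gdvc{\underline{\underline{\mathrm{gd}}}\,}
\def\Ws{W^{\mathrm{sing}}}
\def\rH{\widetilde{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Classifying spaces for virtually abelian subgroups]{On the exact dimension of classifying spaces for families of virtually abelian subgroups in mapping class groups}
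\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 1$ we compute the geometric dimension, for the family of virtually abelian subgroups of rank at most $k$, of the mapping class group of any orientable surface of finite type and negative Euler characteristic, and of its finite index subgroups. The case $k=1$ is the virtually cyclic dimension. For large $k$ the value is the dimension of Teichm\"uller space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a compact connected orientable surface of genus $g$, with $n$ punctures, $b$ boundary components and $\chi(S)<0$. Its mapping class group $\mcg$ fixes the boundary pointwise and may permute the punctures. The largest rank of an abelian subgroup of $\mcg$ is
$$r=3g-3+n+2b.$$
Let $\f_k$ be the family of subgroups that are virtually $\z^j$ for some $j\leq k$. We write $\gd_{\f_k}G$ for the least dimension of a model for $E_{\f_k}G$, and $\cd_{\f_k}G$ for the corresponding Bredon cohomological dimension.

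For the family $\f_0$ of finite subgroups, the geometric dimension of $\mcg$ is the virtual cohomological dimension computed by Harer \cite{harer}. This is due to Aramayona and Mart\'inez-P\'erez \cite{AM}, and to Colin, Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na \cite{CJLS} when punctures are permuted.

The virtually cyclic dimension $\gdvc=\gd_{\f_1}$ was first bounded by Degrijse and Petrosyan \cite{DP}, for closed surfaces. Juan-Pineda and Trujillo-Negrete \cite{JT} treated all $S$. They obtained the bound $\vcd\,\mcg+1$ for the congruence subgroups $\Gamma_m(S)$, $m\geq3$, and this bound multiplied by $[\mcg:\Gamma_m(S)]$ for $\mcg$. Some exact values appear in \cite{AJT}. Nucinkis and Petrosyan \cite{NP} removed the index and proved equality for closed surfaces. The best bound that we know for general $k$ is
\begin{equation}\label{eq-JLS}
\gd_{\f_k}\mcg\leq \vcd\,\mcg+k,
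\end{equation}
by Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na \cite{JLS}. Matching lower bounds have been obtained for braid groups of the disc \cite{leon} and of the sphere \cite{FGL}. They come from abelian subgroups whose rank is the virtual cohomological dimension, and $\mcg$ has no such subgroups if $g\geq3$. We replace \eqref{eq-JLS} by the exact value, for all $S$ and all $k\geq 1$.

Section \ref{sec-classif} contains the tools on classifying spaces, and Section \ref{sec-mcg} the results on multicurves and Teichm\"uller space. Commensurators of abelian subgroups are the subject of Section \ref{sec-commen}, and the dimensions are computed in Section \ref{sec-dim}. The answer is expressed through the function
\begin{equation}\label{eq-e}
e(j)=\max\Big\{r,\ 4g-4+n+2b-\Big\lceil \frac{(j+1-n-2b)_+}{3}\Big\rceil\Big\},
\end{equation}
where $x_+=\max\{x,0\}$. It has the following meaning.

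\begin{proposition}\label{intro-e}
For $0\leq j\leq r-b$, the largest virtual cohomological dimension of the stabilizer in $\mcg$ of a multicurve with $j$ components is $e(j+b)$.
\end{proposition}

For virtually cyclic subgroups we prove:

\begin{theorem}\label{intro-vc}
Suppose that $\mcg$ is not virtually cyclic, and let $G\subseteq\mcg$ have finite index. Then
$$\gdvc G=\begin{cases}\vcd\,\mcg & \text{if } g\geq2 \text{ and } n+b=1,\\ \vcd\,\mcg+1&\text{otherwise.}\end{cases}$$
\end{theorem}

This applies to $\Gamma_m(S)$ and to $\mcg$, so it decides for which surfaces the bound $\vcd\,\mcg+1$ of \cite{JT,NP} is attained. In particular the equality for closed surfaces fails once a single puncture is added. Theorem \ref{intro-vc} is the first case of the following.

\begin{Main}
Let $G\subseteq\mcg$ have finite index and let $k\geq1$. Then $\gd_{\f_k}G=\cd_{\f_k}G$, and this number is
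\begin{enumerate}
\item[(1)] $6g-6+2n+2b$, if $k\geq r$;
\item[(2)] $k+e(k)=\vcd\,\mcg+k$, if $b=0$, $g\geq2$ and $k=n-1$;
\item[(3)] $k+e(k+1)$, in all other cases.
\end{enumerate}
\end{Main}

Amenable subgroups of $\mcg$ are virtually abelian, by the Tits alternative \cite{ivanov}. So (1) says that \emph{the geometric dimension of $\mcg$ for the family of amenable subgroups is the dimension of the Teichm\"uller space of the interior of $S$}. For a closed surface and $1\leq k\leq r-2$, the value in (3) is $4g-5+\lfloor(2k+1)/3\rfloor$. In genus $4$, for instance, the dimensions for $k=1,\dots,9$ are
$$12,\ 12,\ 13,\ 14,\ 14,\ 15,\ 16,\ 17,\ 18,$$
while \eqref{eq-JLS} gives $12,13,\dots,20$. When $\vcd\,\mcg=r$, for example if $g\leq1$, part (3) already follows from \cite{JLS,leon}.

For $b=0$ and $k<r$, a count of cells and a general lower bound place the dimension between $k+e(k+1)$ and $k+e(k)$. These numbers differ exactly when $k=n-1+3a$ with $0\leq a\leq g-2$. The next result, proved as Proposition \ref{prop-poset}, decides between them.

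\begin{proposition}
Let $b=0$ and $k=n-1+3a\geq1$, with $0\leq a\leq g-2$. The poset of multicurves with more than $k$ components has no reduced homology below degree $2(g-a)-2$. Its homology in that degree is nonzero if $a=0$ and zero if $a\geq1$.
\end{proposition}

The vanishing rests on the theorem of Church, Farb and Putman \cite{CFP} that the Steinberg module of a closed surface has no coinvariants. As in \cite{JT,NP,JLS}, our upper bounds use the method of L\"uck and Weiermann \cite{LW}. The difference is that we sort subgroups by their Nielsen--Thurston data rather than by commensurability, and keep track of the dimension of each commensurator. The role of planar components in Proposition \ref{intro-e} parallels Mondello's bounds \cite{mondello} for the homotopical dimension of moduli spaces of stable curves.

\section{Classifying Spaces for Families}\label{sec-classif}

A \emph{family} $\f$ of subgroups of $G$ is closed under conjugation and passage to subgroups; we allow the empty family. A model for $E_\f G$ is a $G$-CW-complex whose $K$-fixed set is contractible for $K\in\f$ and empty otherwise. It is also a model for every subgroup $L\subseteq G$, with the family $\f\cap L$, so we often write just $E_\f$. For $\h\subseteq\f$ we arrange that $E_\h\subseteq E_\f$, using a mapping cylinder.

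A \emph{coefficient system} $M$ is a contravariant functor from the orbit category of $G$ to abelian groups. We write $M(K)$ for $M(G/K)$, and $H^*_G(X,A;M)$ for the Bredon cohomology of a $G$-CW-pair. Put
\begin{gather*}
\delta_G(X,A)=\sup\{i\mid H^i_G(X,A;M)\neq0\text{ for some }M\},\\
\delta_G(\f,\h)=\delta_G(E_\f,E_\h).
\end{gather*}
Thus $\cd_\f G=\delta_G(\f,\emptyset)$. By \cite[Thm.~0.1]{LM},
\begin{equation}\label{eq-LM}
\cd_\f G\leq\gd_\f G\leq\max\{3,\cd_\f G\}.
\end{equation}
We use the following standard facts; see \cite{luck-book}.
\begin{enumerate}
\item[(B1)] A $G$-map of pairs that induces isomorphisms on the homology of the $K$-fixed pairs, for all $K\subseteq G$, induces isomorphisms in Bredon cohomology.
\item[(B2)] $\delta_L(X,A)\leq\delta_G(X,A)$ for $L\subseteq G$ (Shapiro's lemma).
\item[(B3)] Let $(Z,Z_0)$ be a finite dimensional $G$-CW-pair. If, for every cell $z$ of $Z-Z_0$, we have $H_{G_z}^{i-\dim z}(X,A;M)=0$, then $H^i_G((Z,Z_0)\times(X,A);M)=0$ (filter by skeleta).
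\item[(B4)] $\delta_G(\f,\h)\leq\max\{\delta_G(\f,\f'),\delta_G(\f',\h)\}$ for $\h\subseteq\f'\subseteq\f$.
\end{enumerate}

\subsection{Passing from a family to a larger one}

The first lemma is a cohomological form of the push-out in \cite[Thm.~2.3]{LW}.

\begin{lem}\label{lem-relative}
Let $\h\subseteq\f$ be families, and let $Z$ be a finite dimensional $G$-CW-complex with $Z^K$ contractible for all $K\in\f-\h$. If $H^{i-\dim z}_{G_z}(E_\f,E_\h;M)=0$ for every cell $z$ of $Z$, then $H^i_G(E_\f,E_\h;M)=0$. In particular
$$\delta_G(\f,\h)\leq\sup_z\,\big(\dim z+\delta_{G_z}(\f,\h)\big).$$
\end{lem}
\begin{proof}
Consider the projection $Z\times(E_\f,E_\h)\to(E_\f,E_\h)$ on $K$-fixed sets. If $K\in\h$ or $K\notin\f$, both pairs have zero homology. If $K\in\f-\h$, the projection is a homotopy equivalence. Apply (B1) and (B3).
\end{proof}

Let $V$ have a normal subgroup $A\cong\z^\rho$ of finite index. Since $H^2(V/A;A\otimes\R)=0$, the group $V$ acts properly by affine maps on $\mathbb{E}=A\otimes\R$, with $A$ acting by translations and with linear part given by conjugation. The next lemma is a relative version of a bound from \cite{CMNP,prytula}.

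\begin{lem}\label{lem-abelian}
Let $V$ be virtually $\z^\rho$ and $k\geq0$. If $\h\subseteq\f_k$ is a family of subgroups of $V$ that is closed under commensurability, then $\delta_V(\f_k,\h)\leq\rho+k$.
\end{lem}
\begin{proof}
We use induction on $k$, for all $V$ at once. Put $\f_{-1}=\emptyset$. By (B4) it suffices to bound $\delta_V(\h\cup\f_j,\h\cup\f_{j-1})$ for $0\leq j\leq k$. Let $Z$ be the disjoint union of the affine spaces $\mathbb{E}/(L\otimes\R)$, where $L$ runs over the direct summands of $A$ of rank $j$ that are not in $\h$. The stabilizer of each component acts on it through a crystallographic group, so $Z$ has an invariant triangulation, of dimension $\rho-j$.

A subgroup of rank $j$ that is not in $\h$ has fixed points in exactly one component, where its fixed set is an affine subspace. A cell stabilizer $V'$ is commensurable with some $L$, and the two families induce on $V'$ the family of all subgroups and $\f_{j-1}$. The relative dimension for $V'$ is $0$ if $j=0$. Otherwise it is at most $1+\cd_{\f_{j-1}}V'\leq2j$, by induction. Lemma \ref{lem-relative} gives the bound $\rho-j+2j\leq\rho+k$.
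\end{proof}

\subsection{The poset of commensurability classes}

Let $\f$ be a nonempty family that is closed under commensurability. Let $\A$ be the set of commensurability classes of its members, ordered by virtual inclusion, and let $\A^\infty$ be the subposet of classes of infinite groups.

\begin{lem}\label{lem-classes}
If $M(K)=0$ for every infinite $K$, then
$$H^*_G(E_\f;M)\cong H^*_G\big(\underline{E}G\times(|\A|,|\A^\infty|);M\big).$$
\end{lem}
\begin{proof}
Let $\mathcal{X}$ be the poset of nonempty finite subsets of $\coprod_{K\in\f}G/K$. Its realization $X$ is a model for $E_\f$: stabilizers are in $\f$, and for $K\in\f$ the poset $\mathcal{X}^K$ is nonempty and closed under unions. The points with infinite stabilizer form the realization $X^\infty$ of the subposet $\mathcal{X}^\infty=\{x\mid G_x\text{ is infinite}\}$. By the hypothesis on $M$ and (B1),
$$H^*_G(X;M)=H^*_G(X,X^\infty;M)\cong H^*_G(\underline{E}G\times(X,X^\infty);M).$$
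The map $\pi(x)=[G_x]$ is equivariant and reverses the order. Let $F$ be a finite subgroup and $\alpha\in\A^F$. The poset $\{x\in\mathcal{X}^F\mid\pi(x)\geq\alpha\}$ is closed under unions. It contains the $F$-orbit of any point whose stabilizer represents $\alpha$, so it is contractible. By Quillen's fibre lemma \cite[Prop.~1.6]{quillen}, the maps $\mathcal{X}^F\to\A^F$ and $(\mathcal{X}^\infty)^F\to(\A^\infty)^F$ are homotopy equivalences. Apply (B1) again.
\end{proof}

\begin{lem}\label{lem-central}
If $\cd\,G=q<\infty$ and the centre of $G$ contains $\z^{k+1}$, where $k\geq1$, then $\cd_{\f_k}G\geq q+k$.
\end{lem}
\begin{proof}
Choose a module $B$ with $H^q(G;B)\neq0$. Let $M(1)=B$, and $M(K)=0$ for $K\neq1$. For $\f=\f_k$ we have $\dim|\A|\leq k$. The proper subsets of a basis of $\z^{k+1}$ give a subposet of $\A$ that is fixed by $G$. Its realization is a $k$-disc $\Delta$ with $\Delta\cap|\A^\infty|=\partial\Delta$. By (B3), the pair $EG\times(|\A|,|\A^\infty|\cup\Delta)$ has no cohomology in degree $q+k+1$. Hence, by Lemma \ref{lem-classes}, $H^{q+k}_G(E_{\f_k};M)$ surjects onto
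$H^{q+k}_G(EG\times(\Delta,\partial\Delta);M)=H^q(G;B)$.
\end{proof}

\section{Mapping Class groups}\label{sec-mcg}

General references are \cite{FM,ivanov}. Let $\widehat{S}$ be obtained from $S$ by gluing a punctured disc to each boundary component. It has $\hat n=n+b$ punctures, and its complexity is $\xi=3g-3+\hat n=r-b$. The corking homomorphism $\mcg\to\Gamma(\widehat S)$ has image of finite index, and its kernel is the central subgroup $\z^b$ of boundary twists.

A \emph{multicurve} $\sigma$ is a simplex of the complex of curves $\mathcal{C}(S)$, or the empty set. Its \emph{pieces} are the components of $\widehat S-\sigma$, regarded as punctured surfaces. We write $S_{\gamma,\nu}$ for the surface of genus $\gamma$ with $\nu$ punctures and no boundary. We need the following four results.

\begin{thm}\cite{harer}\label{thm-harer}
Let $R=S_{\gamma,\nu}$ with $\chi(R)<0$. Then $\Gamma(R)$ is a virtual duality group, of dimension $4\gamma-5$ if $\nu=0$, of dimension $\nu-3$ if $\gamma=0$, and of dimension $4\gamma-4+\nu$ otherwise. The complex $\mathcal{C}(R)$ has a single nonzero reduced homology group $\St(R)$. It is free abelian and lies in degree $2(3\gamma-3+\nu)-\vcd\,\Gamma(R)-1$.
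\end{thm}

Here and below $\rH_{-1}(\emptyset)=\z$.

\begin{thm}\cite[Thm.~1.1]{AM}, \cite[Thm.~1.1]{CJLS}\label{thm-proper}
For $R$ as above, $\underline{E}\Gamma(R)$ has a model of dimension $\vcd\,\Gamma(R)$.
\end{thm}

\begin{thm}\cite{harer}; see also \cite[\S1 and \S4]{BBP}\label{thm-forget}
Let $h\geq2$.
\begin{enumerate}
\item[(i)] Filling the puncture gives a homotopy equivalence $\mathcal{C}(S_{h,1})\to\mathcal{C}(S_{h,0})$.
\item[(ii)] Let $\mathcal{C}'\subseteq\mathcal{C}(S_{h,2})$ be the full subcomplex on the curves that do not bound a twice punctured disc. If $x$ bounds such a disc, the inclusion of the link of $x$ in $\mathcal{C}'$ is a homotopy equivalence.
\end{enumerate}
\end{thm}

\begin{thm}\cite[\S3]{CFP}\label{thm-CFP}
For $h\geq2$, the coinvariants of the integral module $\St(S_{h,0})$ under $\Gamma(S_{h,0})$ are zero. By Theorem \ref{thm-forget}(i), the same holds for $S_{h,1}$.
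\end{thm}

\subsection{Stabilizers}

Let $v(\sigma)$ be the sum of the numbers $\vcd\,\Gamma(R)$ over the pieces $R$ of $\sigma$. Up to finite index, the stabilizer $\mcg_\sigma$ is a central extension of $\prod_R\Gamma(R)$ by the group $\z^{b+|\sigma|}$ of twists about $\partial S$ and $\sigma$. By the extension theorem for duality groups \cite[Thm.~3.5]{BE},
$$\vcd\,\mcg_\sigma=b+|\sigma|+v(\sigma).$$

\begin{proof}[Proof of Proposition \ref{intro-e}]
Put $\varepsilon(j)=4g-4+\hat n-\lceil(j+1-\hat n)_+/3\rceil$. We must show that the maximum of $j+v(\sigma)$ over $|\sigma|=j$ is $\max\{\xi,\varepsilon(j)\}$. If $j=\hat n=0$, this is Theorem \ref{thm-harer}. Otherwise every piece has a puncture.

Suppose there are $q$ pieces, $p$ of them planar. Their genera add up to $g-j+q-1$, and they have $2j+\hat n$ punctures in total. Theorem \ref{thm-harer} gives
\begin{equation}\label{eq-count}
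j+v(\sigma)=4g-4+\hat n-j+p.
\end{equation}
If all pieces are planar, this equals $\xi$. Otherwise $p\leq q-1\leq j$, and counting punctures gives
\begin{equation}\label{eq-punctures}
3p+1\leq2j+\hat n.
\end{equation}
These two inequalities show that $j+v(\sigma)\leq\varepsilon(j)$.

If $g=0$ or $j=\xi$, all pieces are planar and $\varepsilon(j)<\xi$. In the remaining cases $\varepsilon(j)\geq\xi$, and we attain $\varepsilon(j)$ by cutting one curve at a time. If $\hat n\geq1$, first cut off $\hat n-1$ pairs of pants, which leaves $S_{g,1}$. If $\hat n=0$, first cut along a nonseparating curve and then cut off a pair of pants, which leaves $S_{g-1,1}$. After that, repeat the steps
$$S_{h,1}\rightsquigarrow S_{h-1,3}\rightsquigarrow S_{h-1,2}\rightsquigarrow S_{h-1,1}$$
until $S_{1,1}$ is reached, with $\xi-1$ curves. The first step cuts a nonseparating curve, and each of the other two cuts off a pair of pants. At every stage \eqref{eq-count} equals $\varepsilon(j)$.
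\end{proof}

\begin{rem}\label{rem-e}
By \eqref{eq-e}, $e(j)-e(j+1)\in\{0,1\}$, so $j+e(j)$ is nondecreasing. Also $e(r)=r$, and $e(j)=\vcd\,\mcg$ for $0\leq j\leq b$.

Suppose that $b=0$ and $k\geq1$. Then $e(k+1)<e(k)$ if and only if $k=n-1+3a$ with $0\leq a\leq g-2$. We call such $k$ \emph{critical}, and we put
$$h=g-a\geq2,\qquad d=k+e(k).$$
Then $e(k)=r+h-1$ and $2r-1-d=2h-2$. If $a\geq1$, then also $e(k-1)=e(k)$.

For critical $k$, call $\sigma$ \emph{extremal} if $|\sigma|=k$ and $\vcd\,\mcg_\sigma=e(k)$. As $e(k)>r$, an extremal multicurve has a nonplanar piece, and \eqref{eq-count} forces equality in \eqref{eq-punctures}. So the extremal multicurves are exactly those with one piece $S_{h,1}$ and all other pieces pairs of pants. Such a multicurve consists of a pants decomposition of a subsurface $\Sigma$, of genus $a$ with $n$ punctures, together with the single curve $c=\partial\Sigma$.
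\end{rem}

\subsection{Multicurves with many components}

For the rest of Section \ref{sec-mcg} we assume $b=0$. Let $\PP$ be the poset of all multicurves. It is contractible, since it contains $\emptyset$. Let $\PP_{>k}$ and $\PP_{\leq k}$ be the subposets defined by the number of components, and let $\PP(\sigma)$ consist of the multicurves that strictly contain $\sigma$.

\begin{prop}\label{prop-poset}
Let $k=n-1+3a$ be critical. Then $\rH_i(\PP_{>k})=0$ for $i<2h-2$, and $\rH_{2h-2}(\PP_{>k})=0$ if and only if $a\geq1$.
\end{prop}
\begin{proof}
Put $f=2h-2$ and $\omega(\sigma)=|\sigma|+\vcd\,\mcg_\sigma$. The realization of $\PP(\sigma)$ is the join of the complexes of curves of the pieces. By Theorem \ref{thm-harer}, its reduced homology lies in degree $2r-1-\omega(\sigma)$.

Build $\PP$ from $\PP_{>k}$ by adding multicurves in order of decreasing size. Adding $\sigma$ attaches a cone on $|\PP(\sigma)|$, so it contributes relative homology only in degree $2r-\omega(\sigma)$. For $|\sigma|\leq k$ we have $\omega(\sigma)\leq d$, so this degree is at least $f+1$. The first assertion follows.

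\smallskip\noindent\textbf{Case I: $a=0$.} Here $h=g$. At most $n-1=k$ curves of a multicurve bound punctured discs. Therefore filling all the punctures defines a poset map from $\PP_{>k}$ to the poset of simplices of $\mathcal{C}(S_{g,0})$. For extremal $\sigma$, its restriction to $\PP(\sigma)$ is the homotopy equivalence of Theorem \ref{thm-forget}(i). Hence $\rH_f(\PP_{>k})$ surjects onto $\St(S_{g,0})\neq0$.

\smallskip\noindent\textbf{Case II: $a\geq1$.} By Remark \ref{rem-e}, a multicurve with $|\sigma|\leq k$ that is not extremal has $\omega(\sigma)<d$. Adding it does not change $\rH_f$. Let $\PP'$ be the union of $\PP_{>k}$ and the non-extremal multicurves with $k$ components. Then $\rH_f(\PP_{>k})\cong\rH_f(\PP')$, and this group becomes zero when the extremal multicurves are added. So it is generated by the images $I_\sigma$ of the maps
$$\St(S_{h,1})=\rH_f(\PP(\sigma))\longrightarrow\rH_f(\PP'),\qquad\sigma\text{ extremal}.$$
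The group $\mcg$ acts on $\rH_f(\PP')$ and takes $I_\sigma$ to $I_{\phi\sigma}$, for $\phi\in\mcg$. We show that each $I_\sigma$ is zero.

\smallskip\noindent\emph{Step 1: $I_\sigma$ depends only on $\Sigma$.}
The pants graph of $\Sigma$ is connected \cite{HT,hatcher}. So it suffices to compare extremal multicurves $\sigma,\sigma'$ that differ in one curve in the interior of $\Sigma$. Let $\tau=\sigma\cap\sigma'$. For a nonempty multicurve $\eta$ of the piece $S_{h,1}$ we have
$$\sigma\cup\eta\ \supseteq\ \tau\cup\eta\ \subseteq\ \sigma'\cup\eta.$$
The middle term has at least $k$ components. It has a piece of complexity one, so it is not extremal, and it lies in $\PP'$. Thus the two maps $\mathcal{C}(S_{h,1})\to|\PP'|$ are homotopic, and $I_\sigma=I_{\sigma'}$. Write $I_\Sigma$ for this subgroup.

\smallskip\noindent\emph{Step 2: if $\tau=\sigma-\{c\}$, then all extremal $\sigma'\supset\tau$ have $I_{\sigma'}=I_\sigma$.}
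The piece $R$ of $\tau$ that contains $c$ is a copy of $S_{h,2}$, and the other pieces are pairs of pants. So $\tau\cup\{x\}$ is extremal exactly when $x$ bounds a twice punctured disc in $R$. No two such curves $x$ are disjoint.

The poset $\PP'\cap\PP(\tau)$ consists of all simplices of $\mathcal{C}(R)$ except these vertices $x$. Deleting $x$ from the simplices that contain it gives a deformation retraction onto the poset of simplices of $\mathcal{C}'$. By Theorem \ref{thm-forget}(ii), each inclusion $\PP(\tau\cup\{x\})\subseteq\PP'\cap\PP(\tau)$ is a homotopy equivalence. Hence $I_{\tau\cup\{x\}}$ is the image of $\rH_f(\PP'\cap\PP(\tau))$, whatever $x$ is.

\smallskip\noindent\emph{Step 3: $I_\Sigma=0$.}
Since $a\geq1$, there is a nonseparating curve $\alpha_1\subset\Sigma$. Choose an extremal $\sigma$ for $\Sigma$ that contains $\alpha_1$. The Dehn twist $T_{\alpha_1}$ acts trivially on $\PP(\sigma)$, and so on $I_\Sigma$.

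Let $\alpha_3$ be any nonseparating curve in $S-\Sigma$. The twist $T_{\alpha_3}$ preserves $\Sigma$, and hence $I_\Sigma$. Choose an arc $\lambda\subset\Sigma$ with endpoints on $c$ that crosses $\alpha_1$ once. Choose an arc on the other side of $c$, with the same endpoints, that crosses $\alpha_3$ once. Let $\alpha_2$ be the union of the two arcs.

A regular neighbourhood of $c\cup\lambda$ in $\Sigma$ is a pair of pants. Its two boundary curves other than $c$ are nonseparating, because each crosses $\alpha_1$ once. Extend them to a pants decomposition $\tau$ of $\Sigma$, keeping only one of them if they are isotopic. Then $\alpha_2$ is disjoint from $\tau$, so $T_{\alpha_2}$ preserves $I_\Sigma$ by Step 2.

The braid relations for $\alpha_1,\alpha_2$ and for $\alpha_2,\alpha_3$ show that $T_{\alpha_3}$ is conjugate to $T_{\alpha_1}$ in the stabilizer of $I_\Sigma$. Therefore $T_{\alpha_3}$ acts trivially on $I_\Sigma$. Twists about nonseparating curves generate $\Gamma(S_{h,1})$, so the surjection $\St(S_{h,1})\to I_\Sigma$ factors through the coinvariants. These vanish by Theorem \ref{thm-CFP}.
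\end{proof}

\subsection{The thick part of Teichm\"uller space}

Fix a small $\epsilon>0$. Let $W$ be the subspace of the Teichm\"uller space $\mathcal{T}(S)$ where every curve $c$ has length $\ell_c\geq\epsilon$. It is a cocompact model for $\underline{E}\mcg$ \cite[Thm.~1.2]{JW}. It is also a manifold with corners of dimension $2r$: the curves of length $\epsilon$ at a point form a multicurve, and their lengths are part of a local coordinate system. For each multicurve $\sigma$, the face
$$W_\sigma=\{x\in W\mid\ell_c(x)=\epsilon\text{ for all }c\in\sigma\}$$
is contractible; see \cite[\S3]{harer} and \cite{ivanov-survey}. We fix an invariant triangulation of $W$ in which the faces are subcomplexes.

For $k\geq1$ put $Y=|\PP_{\leq k}|$ and $Y_0=|\PP_{\leq k}-\{\emptyset\}|$. Send each multicurve to its indicator function. This identifies $Y$ with the union of the cubes $[0,1]^\sigma$, $|\sigma|\leq k$, and $Y_0$ with the subset where some coordinate is $1$. The next lemma extends the argument by which Harer and Ivanov prove virtual duality.

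\begin{lem}\label{lem-duality}
Let $\Lambda\subseteq\mcg$ be torsion free and of finite index. If $M(1)$ is a free $\z\Lambda$-module with basis $J$, then
$$H^i_\Lambda(W\times(Y,Y_0);M)\cong\bigoplus_J\rH_{2r-1-i}(\PP_{>k}).$$
\end{lem}
\begin{proof}
Let $U=\bigcup_{|\sigma|\leq k}W_\sigma\times[0,1]^\sigma$ and $U_0=U\cap(W\times Y_0)$. Filter $Y$ by the number of nonzero coordinates. Since $W$ and its faces are contractible, the inclusion $(U,U_0)\subseteq W\times(Y,Y_0)$ is a homology isomorphism. The action of $\Lambda$ on $W\times Y$ is free, and $U$ is cocompact. So the left hand side is $\bigoplus_JH^i_c(U-U_0)$.

Attach an open collar to $W$ by forming $W^+=\bigcup_{\sigma\in\PP}W_\sigma\times[0,1)^\sigma$. This is a contractible $2r$-manifold without boundary: if $t_c$ is the collar coordinate of $c$, the functions $\ell_c-t_c$ replace the $\ell_c$ as local coordinates. The set $U-U_0$ is closed in $W^+$. Its complement $O$ consists of the points at which more than $k$ of the $t_c$ are positive. By Poincar\'e--Alexander duality,
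$$H^i_c(U-U_0)\cong H_{2r-i}(W^+,O)\cong\rH_{2r-1-i}(O).$$
Send a point of $O$ to the multicurve $\{c\mid t_c>0\}\in\PP_{>k}$. The preimage of $\{\sigma'\mid\sigma'\supseteq\sigma\}$ is open, and it deformation retracts onto the contractible set $W_\sigma\times(0,1)^\sigma$. By McCord's theorem \cite{mccord}, $O$ is weakly homotopy equivalent to $|\PP_{>k}|$.
\end{proof}

To deal with torsion we need to know that the set $\Ws\subseteq W$ of points with nontrivial stabilizer is small. The proof adapts the method of \cite{AM}.

\begin{lem}\label{lem-singular}
If $g\geq3$, then $\delta_{\mcg}(\Ws)\leq2g-1+n/2$.
\end{lem}
\begin{proof}
Let $F\neq1$ be the stabilizer of a point of $W$, and let $NF$ be its normalizer. Suppose that the orbifold $S/F$ has genus $\gamma$, and $\nu$ punctures and cone points in total. The fixed set $\mathcal{T}(S)^F$ is a connected complex submanifold of dimension $3\gamma-3+\nu$, and $NF/F$ is commensurable with $\Gamma(S_{\gamma,\nu})$; see \cite[Prop.~2.3]{maher}. Put $\varphi(F)=4\gamma-3+\nu$. By Theorem \ref{thm-harer}, $\vcd\,NF\leq\varphi(F)$.

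Let $\nu_0$ be the number of branch points for the action of $F$ on the closed surface obtained by filling the punctures. Then $\nu\leq\nu_0+n/|F|$, and the Riemann--Hurwitz formula gives $2g-2\geq|F|(2\gamma-2+\nu_0/2)$. Therefore
$$\varphi(F)\leq1+\frac{4g-4+n}{|F|}\leq2g-1+\frac n2.$$
If $F\subsetneq F'$ are both point stabilizers, then $\mathcal{T}(S)^{F'}\subsetneq\mathcal{T}(S)^F$, and the genus of $S/F'$ is at most $\gamma$. Since $\varphi(F)=\gamma+\dim_{\mathbb{C}}\mathcal{T}(S)^F$, we get $\varphi(F')<\varphi(F)$.

Let $W^{>F}$ be the set of points whose stabilizer strictly contains $F$. We claim that $H^i_c(W^F,W^{>F})=0$ for $i>\varphi(F)$. We use downward induction on $|F|$, which is bounded. Filtering $W^{>F}$ by the order of the stabilizer, the inductive hypothesis gives $H^i_c(W^{>F})=0$ for $i\geq\varphi(F)$. The group $NF$ acts properly and cocompactly on the contractible complex $W^F$, so $H^i_c(W^F)=0$ for $i>\vcd\,NF$. The claim follows from the exact sequence of the pair.

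The chain complex $C_*(W^F,W^{>F})$ is a finite complex of finitely generated free $\z[NF/F]$-modules. By the claim, its cohomology above degree $\varphi(F)$ vanishes for free coefficient modules. By dimension shifting it vanishes for all coefficient modules. Now filter $\Ws$ by the order of the stabilizer. The Bredon cohomology of each step is a product of cohomology groups of the complexes $\Hom_{NF/F}(C_*(W^F,W^{>F}),M(F))$, and the lemma follows.
\end{proof}

\section{Commensurators in $\mcg$}\label{sec-commen}

The boundary of $S$ may again be nonempty. The structure of commensurators used here is known; compare \cite[\S4]{JT}, \cite[\S5]{NP} and \cite[\S4]{JLS}. We arrange it so that many commensurability classes can be treated at once.

\subsection{Frames}

\begin{defi}
A \emph{frame} $\beta$ consists of a multicurve $\sigma$, a set of pieces of $\sigma$ called \emph{active}, and, for each active piece $R$, the commensurability class of a cyclic subgroup of $\Gamma(R)$ generated by a pseudo-Anosov class. A multicurve is a frame with no active pieces.
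\end{defi}

For each active piece $R$ choose $f_R\in\mcg$, supported in $R$, that induces a generator of a group in the given class. Let $A_\beta$ be generated by the $f_R$ and the twists about $\sigma$ and $\partial S$. This group is free abelian, and its commensurability class depends only on $\beta$. If there are $t$ active pieces, its rank is
$$\rho(\beta)=b+|\sigma|+t\leq r.$$

A curve of $\sigma$ is \emph{free} if it is not adjacent to an active piece. The \emph{coordinates} of $\beta$ are its active pieces and its free curves. Each coordinate defines a homomorphism $A_\beta\to\z$, the exponent of the corresponding generator. Let $u(\beta)$ be the number of coordinates, and let $v(\beta)$ be the sum of $\vcd\,\Gamma(R)$ over the inactive pieces. Adding to $\sigma$ one curve in each active piece, and applying Proposition \ref{intro-e}, we obtain
\begin{equation}\label{eq-frame}
\rho(\beta)+v(\beta)\leq e(\rho(\beta)).
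\end{equation}
We write $\beta'\leq\beta$ if $\beta'$ is obtained from $\beta$ by a sequence of \emph{reductions}. A reduction makes an active piece inactive, or deletes a free curve. It lowers $\rho$ by one.

\begin{lem}\label{lem-frame}
For each virtually abelian $K\subseteq\mcg$ there is a frame $\beta(K)$ such that $K$ is virtually contained in $A_\beta$ if and only if $\beta(K)\leq\beta$. For such a frame $\beta$, we have $\beta(K)\neq\beta$ if and only if some coordinate of $\beta$ vanishes on $K\cap A_\beta$.
\end{lem}
\begin{proof}
By \cite{BLM} and \cite[Ch.~8]{ivanov}, a finite index subgroup of $K$ preserves a multicurve and acts on each piece either trivially or through a cyclic group generated by a pseudo-Anosov class. So $K$ is virtually contained in some $A_\beta$. If a coordinate vanishes on $K\cap A_\beta$, then $K$ is still virtually contained in the group of the corresponding reduction. Repeating this, we reach a frame $\beta_0\leq\beta$ none of whose coordinates vanishes on $K\cap A_{\beta_0}$.

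Suppose that another starting frame, or another sequence of reductions, leads to $\beta_1$. Some element of $K\cap A_{\beta_0}\cap A_{\beta_1}$ has all coordinates nonzero, for both frames. Its canonical reduction system is the multicurve of $\beta_0$, and its pseudo-Anosov components give the active pieces of $\beta_0$ with their classes. The same holds for $\beta_1$, so $\beta_0=\beta_1$. Put $\beta(K)=\beta_0$. Both assertions follow, since $A_{\beta'}$ is virtually contained in $A_\beta$ whenever $\beta'\leq\beta$.
\end{proof}

The assignment $K\mapsto\beta(K)$ is equivariant and monotone, and it depends only on the commensurability class of $K$. The stabilizer $\mcg_\beta$ of the frame is therefore the commensurator of $A_\beta$.

\subsection{Models for commensurators}

\begin{lem}\label{lem-Z}
There is a $\mcg_\beta$-CW-complex $Z_\beta$ of dimension $v(\beta)$ whose stabilizers are commensurable with $A_\beta$, and such that $Z_\beta^K$ is contractible for every $K\subseteq\mcg_\beta$ that is virtually contained in $A_\beta$.
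\end{lem}
\begin{proof}
Let $Q$ be the mapping class group of the disjoint union of the inactive pieces. It is a product of wreath products of the groups $\Gamma(R)$ with symmetric groups. The product of the models of Theorem \ref{thm-proper}, suitably subdivided, is a model for $\underline{E}Q$ of dimension $v(\beta)$, as in \cite[\S5]{NP}. Call it $Z_\beta$.

The commensurator of a cyclic pseudo-Anosov subgroup is virtually cyclic; see \cite{mccarthy} and \cite[\S4]{JT}. Hence the kernel of $\mcg_\beta\to Q$ contains $A_\beta$ with finite index. So a subgroup has finite image in $Q$ exactly when it is virtually contained in $A_\beta$.
\end{proof}

\begin{lem}\label{lem-join}
Let $V\subseteq\mcg_\beta$ be commensurable with $A_\beta$, and let $\h=\{K\subseteq V\mid\beta(K)\neq\beta\}$. There is a model $J$ for $E_\h V$ of dimension $2u(\beta)-1$, which is empty if $u(\beta)=0$. If $u(\beta)=\rho(\beta)$, its top dimensional cells have finite stabilizers.
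\end{lem}
\begin{proof}
Let $V$ act on the affine space $\mathbb{E}$ modelled on $A_\beta\otimes\R$, as in Section \ref{sec-classif}. Conjugation by $V$ permutes the kernels of the coordinates. So $V$ acts on the disjoint union of the lines $\mathbb{E}_x=\mathbb{E}/\ker x$, where $x$ runs over the coordinates. The stabilizer of $x$ acts on $\mathbb{E}_x$ through an infinite cyclic or infinite dihedral group, so the lines have an invariant triangulation. Let $J$ be the barycentric subdivision of their join.

For $K\subseteq V$, the fixed set $J^K$ is the join of the sets $\mathbb{E}_x^{K_x}$, with one $x$ from each $K$-orbit of coordinates. The set $\mathbb{E}_x^{K_x}$ is a point or a line if $x$ vanishes on $K\cap A_\beta$, and it is empty otherwise. By Lemma \ref{lem-frame}, $J$ is a model for $E_\h V$.

All coordinates vanish on the intersection of $A_\beta$ with the stabilizer of a top dimensional cell. If $u(\beta)=\rho(\beta)$, that stabilizer is therefore finite.
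\end{proof}

Fix $k\geq1$. If $\BB$ is a $\mcg$-invariant set of frames that is closed under reductions, then $\f_k(\BB)=\{K\in\f_k\mid\beta(K)\in\BB\}$ is a family. Define
$$w(\beta)=\begin{cases}v(\beta)+2u(\beta)&\text{if }\rho(\beta)\leq k,\\ v(\beta)+\rho(\beta)+k&\text{if }\rho(\beta)>k.\end{cases}$$
When $b=0$ we put $\dk=\f_k(\PP_{\leq k})$. This family consists of the subgroups that are virtually contained in the group of twists about a multicurve with at most $k$ components.

\begin{prop}\label{prop-cells}
\begin{enumerate}
\item[(i)] For sets of frames $\BB\subseteq\BB'$ as above,
$$\delta_{\mcg}(\f_k(\BB'),\f_k(\BB))\leq\max_{\beta\in\BB'-\BB}w(\beta).$$
\item[(ii)] If $b=0$ and $k\leq r$, then $\cd_{\dk}\mcg\leq k+e(k)$. Moreover, $H^{k+e(k)}_{\mcg}(E_{\dk};M)=0$ if $M$ vanishes on all finite subgroups.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Add the frames of $\BB'-\BB$ in order of increasing rank. By (B4) we may assume that they all have the same rank $\rho$. Let $Z=\coprod_{\beta\in\BB'-\BB}Z_\beta$, with the action of $\mcg$ induced from representatives of the orbits. If $K\in\f_k(\BB')-\f_k(\BB)$ has a fixed point in $Z_\beta$, then $\beta(K)\leq\beta$, and equality holds because the ranks agree. So $Z^K=Z_{\beta(K)}^K$ is contractible, and Lemma \ref{lem-relative} applies.

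Let $V$ be the stabilizer of a cell of $Z_\beta$. The two families induce on $V$ the family $\f_k$ and its subfamily defined by $\beta(K)\neq\beta$. If $\rho>k$, the relative dimension for $V$ is at most $\rho+k$, by Lemma \ref{lem-abelian}. If $\rho\leq k$, the pair of classifying spaces is $(\mathrm{Cone}(J),J)$, with $J$ as in Lemma \ref{lem-join}, and it has dimension $2u(\beta)$. Adding $\dim Z_\beta=v(\beta)$ gives $w(\beta)$.

(ii) Take $\BB=\emptyset$ and $\BB'=\PP_{\leq k}$. For $\sigma\in\BB'$ we have $u(\sigma)=\rho(\sigma)=|\sigma|$, so $w(\sigma)\leq|\sigma|+e(|\sigma|)\leq k+e(k)$. The relative cells of $(\mathrm{Cone}(J),J)$ of dimension $2|\sigma|$ have finite stabilizers. If $M$ vanishes on finite subgroups, the cochains in that degree are zero, and the argument for (i) gains one degree.
\end{proof}

\section{Geometric dimension for the families $\f_k$}\label{sec-dim}

Fix $k\geq1$. Put $\mu=k+e(k+1)$ if $k<r$, and $\mu=2\xi=6g-6+2n+2b$ if $k\geq r$.

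Suppose that $b=0$, and let $\A$ be the poset of commensurability classes of $\dk$. The map $[K]\mapsto[A_{\beta(K)}]$ is equivariant and order preserving, and $[K]\leq[A_{\beta(K)}]$. It gives an equivariant deformation retraction of $(|\A|,|\A^\infty|)$ onto a copy of $(Y,Y_0)$. By Lemma \ref{lem-classes}, if $G\subseteq\mcg$ has finite index and $M$ vanishes on infinite subgroups, then
\begin{equation}\label{eq-WY}
H^*_G(E_{\dk};M)\cong H^*_G(W\times(Y,Y_0);M).
\end{equation}

\subsection{Upper bounds}

\begin{prop}\label{prop-upper}
If $b>0$ or $k\geq r$, then $\cd_{\f_k}\mcg\leq\mu$. If $b=0$, then $\delta_{\mcg}(\f_k,\dk)\leq\mu$.
\end{prop}
\begin{proof}
By Proposition \ref{prop-cells}(i), it suffices to show that $w(\beta)\leq\mu$, except when $b=0$, $k<r$ and $\beta\in\PP_{\leq k}$. Write $\rho=\rho(\beta)$. If $\rho>k$, then $k<r$, and \eqref{eq-frame} gives $w(\beta)\leq e(\rho)+k\leq\mu$.

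Suppose that $\rho\leq k$, and put $s=\rho-u(\beta)$. This is $b$ plus the number of curves of $\beta$ that are not free. By \eqref{eq-frame},
$$w(\beta)\leq\rho+e(\rho)-2s.$$
If $k\geq r$, this is at most $2r-2b=\mu$. If $k<r$ and $s\geq1$, it is at most $k+e(k)-2<\mu$. If $k<r$ and $s=0$, then $b=0$, and either $\beta\in\PP_{\leq k}$, or the multicurve of $\beta$ is empty and $S$ itself is active. In the last case $w(\beta)=2<\mu$.
\end{proof}

\begin{prop}\label{prop-critical}
If $b=0$ and $k=n-1+3a$ is critical with $a\geq1$, then $\cd_{\dk}\mcg\leq k+e(k)-1$.
\end{prop}
\begin{proof}
Write $G=\mcg$ and $d=k+e(k)$. By Proposition \ref{prop-cells}(ii), we need only show that $H^d_G(E_{\dk};M)=0$ for all $M$. Let $M'\subseteq M$ be the subsystem that agrees with $M$ on finite subgroups and vanishes on infinite ones. The same proposition gives $H^d_G(E_{\dk};M/M')=0$. So we may assume $M=M'$. By \eqref{eq-WY}, it now suffices to prove that $H^d_G(W\times(Y,Y_0);M)=0$ for every $M$.

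Here $g\geq a+2\geq3$ and $e(k)=r+h-1\geq3g-2+n$. Hence $2g-1+n/2\leq e(k)-2$. Since $\dim Y=k$, Lemma \ref{lem-singular}, (B2) and (B3) give
$$\delta_G(\Ws\times(Y,Y_0))\leq d-2.$$
Let $C_*$ be the cellular chain complex of $(W,\Ws)\times(Y,Y_0)$. It is a bounded complex of free $\z G$-modules. For a $\z G$-module $B$ put $\Phi^i(B)=H^i(\Hom_G(C_*,B))$. The exact sequence of the pair $(W,\Ws)$ gives, for every $M$,
\begin{equation}\label{eq-phi}
H^i_G(W\times(Y,Y_0);M)\cong\Phi^i(M(1))\qquad\text{for }i\geq d.
\end{equation}

Let $B$ be a free $\z G$-module, and apply \eqref{eq-phi} to the system $M(K)=B^K$. Choose a torsion free subgroup $\Lambda\subseteq G$ of finite index. Then $B$ is coinduced from a free $\z\Lambda$-module $B_0$. The Bredon cochains with coefficients in $M$ are the $G$-equivariant cochains with values in $B$, that is, the $\Lambda$-equivariant cochains with values in $B_0$. By Lemma \ref{lem-duality}, for $i\geq d$ the group $\Phi^i(B)$ is a sum of copies of $\rH_{2r-1-i}(\PP_{>k})$. Since $2r-1-i\leq2h-2$, it is zero by Proposition \ref{prop-poset}.

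Finally, let $B$ be arbitrary, and write it as the quotient of a free module by a submodule $B'$. For $i\geq d$, the group $\Phi^i(B)$ embeds in $\Phi^{i+1}(B')$. As $C_*$ is bounded, downward induction gives $\Phi^i=0$ for all $i\geq d$. Now \eqref{eq-phi} completes the proof.
\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{prop-lower}
Let $\Lambda\subseteq\mcg$ be torsion free and of finite index. Then $\cd_{\f_k}\Lambda\geq\mu$. If $b=0$, $g\geq2$ and $k=n-1$, then $\cd_{\f_k}\Lambda\geq k+e(k)$.
\end{prop}
\begin{proof}
\textbf{Case I: $k<r$.} By Proposition \ref{intro-e} and Remark \ref{rem-e}, there is a multicurve $\sigma$ with $b+|\sigma|=\max\{k+1,b\}$ and $\vcd\,\mcg_\sigma=e(k+1)$. The subgroup of $\Lambda$ that fixes each curve of $\sigma$ has cohomological dimension $e(k+1)$. Its centre contains a copy of $\z^{k+1}$ generated by powers of twists. Lemma \ref{lem-central} and (B2) give $\cd_{\f_k}\Lambda\geq\mu$.

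\smallskip\noindent\textbf{Case II: $b=0$, and either $k\geq r$, or $g\geq2$ and $k=n-1$.} Put $i=2r$ in the first situation and $i=k+e(k)$ in the second, so that $i\geq\mu$. Let $M(1)=\z\Lambda$, and $M(K)=0$ for $K\neq1$. By Proposition \ref{prop-upper} and (B2), the restriction
$$H^i_\Lambda(E_{\f_k};M)\longrightarrow H^i_\Lambda(E_{\dk};M)$$
is onto. By \eqref{eq-WY} and Lemma \ref{lem-duality}, its target is $\rH_{2r-1-i}(\PP_{>k})$. In the first situation this is $\rH_{-1}(\emptyset)=\z$. In the second it is nonzero by Proposition \ref{prop-poset}, with $a=0$.

\smallskip\noindent\textbf{Case III: $b>0$ and $k\geq r$.} Let $\widehat\Lambda$ be the image of $\Lambda$ in $\Gamma(\widehat S)$. Every group $A_\beta$ contains the boundary twists. So, by Lemma \ref{lem-frame}, a subgroup of $\Lambda$ is virtually abelian if and only if its image is. A model for $E_{\f_k}\widehat\Lambda$ is therefore a model for $E_{\f_k}\Lambda$. A coefficient system for $\widehat\Lambda$ pulls back to one for $\Lambda$ with the same cochain complex on this model. Hence $\cd_{\f_k}\Lambda\geq\cd_{\f_k}\widehat\Lambda$. Case II, applied to $\widehat S$ and a torsion free subgroup of finite index in $\widehat\Lambda$, gives $\cd_{\f_k}\widehat\Lambda\geq2\xi$.
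\end{proof}

\subsection{The exact values}

\begin{proof}[Proof of the Main Theorem]
Choose a torsion free subgroup $\Lambda\subseteq G$ of finite index. By (B2),
$$\cd_{\f_k}\Lambda\leq\cd_{\f_k}G\leq\cd_{\f_k}\mcg.$$
The lower bounds are given by Proposition \ref{prop-lower}. If $b>0$ or $k\geq r$, the upper bound is Proposition \ref{prop-upper}. If $b=0$ and $k<r$, that proposition and (B4) give
$$\cd_{\f_k}\mcg\leq\max\{\mu,\ \cd_{\dk}\mcg\}.$$
By Proposition \ref{prop-cells}(ii), the last term is at most $k+e(k)$. This equals $\mu$ if $k$ is not critical, and it is the value in (2) if $k$ is critical with $a=0$. If $k$ is critical with $a\geq1$, Proposition \ref{prop-critical} lowers the bound to $k+e(k)-1=\mu$. This determines $\cd_{\f_k}G$.

The value is at least $3$ unless $k\geq r$ and $\xi\leq1$. Apart from that case, \eqref{eq-LM} gives $\gd_{\f_k}G=\cd_{\f_k}G$. If $k\geq r$ and $\xi=0$, then $G$ is virtually abelian and a point is a model. If $k\geq r$ and $\xi=1$, the image of $G$ in $\Gamma(\widehat S)$ is finitely generated and virtually free. Its virtually abelian subgroups are virtually cyclic, and the construction of Juan-Pineda and Leary \cite{JL}, applied to a tree, gives a model of dimension $2$. As in Case III above, this is also a model for $E_{\f_k}G$.
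\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-vc}]
Take $k=1$. If $r\leq1$ and $\mcg$ is not virtually cyclic, then $S$ is $S_{0,4}$ or $S_{1,1}$, and (1) gives $2=\vcd\,\mcg+1$. Let $r\geq2$. By \eqref{eq-e}, $e(2)=\vcd\,\mcg$, unless $g\geq2$ and $n+2b\in\{1,2\}$, in which case $e(2)=\vcd\,\mcg-1$. The case $(n,b)=(2,0)$ falls under (2), which gives $\vcd\,\mcg+1$. The two cases that remain are those with $n+b=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJT} J. Aramayona, D. Juan-Pineda and A. Trujillo-Negrete, \emph{On the virtually cyclic dimension of mapping class groups of punctured spheres}, Algebr. Geom. Topol. 18 (2018), 2471--2495.

\bibitem{AM} J. Aramayona and C. Mart\'inez-P\'erez, \emph{The proper geometric dimension of the mapping class group}, Algebr. Geom. Topol. 14 (2014), 217--227.

\bibitem{BE} R. Bieri and B. Eckmann, \emph{Groups with homological duality generalizing Poincar\'e duality}, Invent. Math. 20 (1973), 103--124.

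\bibitem{BLM} J. Birman, A. Lubotzky and J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983), 1107--1120.

\bibitem{BBP} T. Brendle, N. Broaddus and A. Putman, \emph{The high-dimensional cohomology of the moduli space of curves with level structures II: punctures and boundary}, arXiv:2003.10913.

\bibitem{CFP} T. Church, B. Farb and A. Putman, \emph{The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension}, Int. Math. Res. Not. (2012); arXiv:1108.0622.

\bibitem{CJLS} N. Colin, R. Jim\'enez Rolland, P. L. Le\'on \'Alvarez and L. J. S\'anchez Salda\~na, \emph{The proper geometric dimension of the mapping class group of an orientable surface with punctures}, J. Group Theory (2025); arXiv:2412.14410.

\bibitem{CMNP} G. Corob Cook, V. Moreno, B. Nucinkis and F. Pasini, \emph{On the dimension of classifying spaces for families of abelian subgroups}, Homology Homotopy Appl. 19 (2017), 83--87.

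\bibitem{DP} D. Degrijse and N. Petrosyan, \emph{Bredon cohomological dimensions for groups acting on CAT(0)-spaces}, Groups Geom. Dyn. 9 (2015), 1231--1265.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FGL} R. Flores, J. Gonz\'alez-Meneses and P. L. Le\'on \'Alvarez, \emph{Classifying spaces for families of virtually abelian subgroups of surface braid groups}, arXiv:2604.15243.

\bibitem{harer} J. L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem{hatcher} A. Hatcher, \emph{Pants decompositions of surfaces}, arXiv:math/9906084.

\bibitem{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980), 221--237.

\bibitem{ivanov} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

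\bibitem{ivanov-survey} N. V. Ivanov, \emph{Mapping class groups}, in: Handbook of geometric topology, North-Holland, 2002, 523--633.

\bibitem{JW} L. Ji and S. A. Wolpert, \emph{A cofinite universal space for proper actions for mapping class groups}, arXiv:0811.3871.

\bibitem{JLS} R. Jim\'enez Rolland, P. L. Le\'on \'Alvarez and L. J. S\'anchez Salda\~na, \emph{Commensurators of abelian subgroups and the virtually abelian dimension of mapping class groups}, arXiv:2303.16961.

\bibitem{JL} D. Juan-Pineda and I. J. Leary, \emph{On classifying spaces for the family of virtually cyclic subgroups}, Contemp. Math. 407 (2006), 135--145.

\bibitem{JT} D. Juan-Pineda and A. Trujillo-Negrete, \emph{On classifying spaces for the family of virtually cyclic subgroups in mapping class groups}, arXiv:1606.00306.

\bibitem{leon} P. L. Le\'on \'Alvarez, \emph{Classifying spaces for families of abelian subgroups of braid groups, RAAGs and graphs of abelian groups}, arXiv:2304.14315.

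\bibitem{luck-book} W. L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem{LM} W. L\"uck and D. Meintrup, \emph{On the universal space for group actions with compact isotropy}, Contemp. Math. 258 (2000), 293--305.

\bibitem{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012), 497--555.

\bibitem{maher} J. Maher, \emph{Random walks on the mapping class group}, Duke Math. J. 156 (2011), 429--468.

\bibitem{mccarthy} J. McCarthy, \emph{Normalizers and centralizers of pseudo-Anosov mapping classes}, preprint.

\bibitem{mccord} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.

\bibitem{mondello} G. Mondello, \emph{A remark on the homotopical dimension of some moduli spaces of stable Riemann surfaces}, arXiv:math/0602111.

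\bibitem{NP} B. Nucinkis and N. Petrosyan, \emph{Hierarchically cocompact classifying spaces for mapping class groups of surfaces}, arXiv:1712.00496.

\bibitem{prytula} T. Prytu{\l}a, \emph{Bredon cohomological dimension for virtually abelian stabilisers for CAT(0) groups}, J. Topol. Anal. 13 (2021).

\bibitem{quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\end{thebibliography}

\end{document}
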